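\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,times,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\Ver}{\mathcal{V}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\B}{\operatorname{B}}

\begin{document}

\title{A short proof of the minimality criteria for invariant submanifolds of metric contact pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Contact pair; Vaisman manifold; Invariant submanifold; Mean curvature.}

\begin{abstract}
Bande and Hadjar proved that, in a metric contact pair with decomposable $\phi$ and integrable $J$, the minimal $J$-invariant submanifolds are exactly those tangent to the Reeb distribution. We give a short pointwise proof which needs neither decomposability nor integrability. It reads the mean curvature from the exterior derivative of the fundamental form. The same elementary lemma gives their two theorems on $\phi$-invariant submanifolds. It also shows that every $\phi$-invariant submanifold of dimension at least $2$ is minimal, as Hadjar and Piu proved in the normal decomposable case.
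\end{abstract}

\maketitle

\section{Introduction}

Invariance implies minimality in both K\"ahler and contact metric geometry (see \cite{Blairbook}). In Vaisman geometry it does not: a complex submanifold is minimal precisely when the Lee vector field is tangent to it \cite{Vaisman}. This criterion holds on all locally conformally K\"ahler manifolds \cite[Theorem 12.1]{DO}. Up to scale, non-K\"ahler Vaisman manifolds are the normal metric contact pairs of type $(h,0)$ \cite{BK}, and Bande and Hadjar \cite{BHmin} extended Vaisman's criterion to pairs of arbitrary type. Their setting includes products of two Sasakian manifolds, whose complex submanifolds had been studied by Kimura \cite{Kimura}.

A metric contact pair (MCP) $(M,\alpha_1,\alpha_2,\phi,g)$ has two Reeb vector fields $Z_1,Z_2$, and an almost complex structure $J$ which sends $Z_1$ to $Z_2$ and agrees with $\phi$ on their orthogonal complement. The paper \cite{BHmin} has three principal results: two on $\phi$-invariant submanifolds, and the extension of Vaisman's criterion, which concerns $J$-invariant ones. We prove all three, in the following form.

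\bigskip
{\bf Theorem \ref{th:tangent}.}
{\it In an MCP, let $N$ be a $\phi$-invariant submanifold tangent to $Z_1$ and orthogonal to $Z_2$. Then $N$ is minimal. If the MCP is normal, $\phi$ is decomposable and $N$ is connected, then $N$ lies in a leaf $L$ of the characteristic foliation of $\alpha_2$, the leaf $L$ is Sasakian, and $N$ is a Sasakian submanifold of $L$.}

\bigskip
{\bf Theorem \ref{th:angle}.}
{\it In an MCP, let $N$ be a $\phi$-invariant submanifold to which neither Reeb vector field is tangent or orthogonal at any point. Then $N$ is minimal exactly when the tangential part $Z_1^\top$ of $Z_1$ makes a constant angle with $Z_1$ (equivalently, with $Z_2$) along each integral curve of $Z_1^\top$.}

\bigskip
{\bf Theorem \ref{th:J}.}
{\it A $J$-invariant submanifold of an MCP is minimal if and only if both Reeb vector fields are tangent to it.}

\bigskip
In \cite{BHmin} the first two theorems assume throughout that the MCP is normal, the third assumes that $J$ is integrable, and all three assume that $\phi$ is decomposable. These hypotheses are used there to determine the tensors $\nabla\phi$ and $\nabla J$ completely. The proof of the third theorem then expresses the mean curvature through projections onto the two characteristic distributions, in a frame which exists only where $Z_1^\top\neq0$. A density argument, resting on a separate result about $\phi$-invariant submanifolds, reaches the remaining points.

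The closest later work is that of Hadjar and Piu \cite{HP}. For decomposable $\phi$ they showed that the angle in Theorem \ref{th:angle} is locally constant when $\dim N\geq3$. Using the three theorems of \cite{BHmin}, they deduced that in the normal decomposable case all $\phi$-invariant submanifolds of dimension at least $2$ are minimal. For decomposable $\phi$ without normality, minimality was known for the leaves of the characteristic foliations of $\alpha_i$ \cite{BHfol} and of $d\alpha_i$ \cite{HP}.

Our proofs determine neither $\nabla\phi$ nor $\nabla J$. By Lemma \ref{lem}, the part of these tensors which affects the mean curvature is the exterior derivative of the corresponding $2$-form. For $\phi$ this form is closed by definition. For $J$ its derivative has two terms, and leads to the identity
$$
g(\tr\B,\,Z_2-Z_1)=n\,\lVert (Z_2-Z_1)^\bot\rVert^2
$$
at every point of a $J$-invariant submanifold of dimension $2n$ with second fundamental form $\B$. The proof of Theorem \ref{th:J}, our main object, uses only the definitions and Lemma \ref{lem}.

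The principle behind that lemma is classical. It underlies the minimality of almost complex submanifolds of almost K\"ahler manifolds \cite{Gray}, Rummler's criterion for foliations \cite{Rummler} and the theory of calibrations \cite{HL}; see \cite{GIP,MS} for forms which are not closed. The idea of pairing the mean curvature with the normal parts of the Reeb vector fields comes from \cite{BHmin}. What we add is that the two ideas together, applied to the single field $Z_2-Z_1$, make all finer information on the structure unnecessary.

Everything below is smooth, and submanifolds are immersed and of positive dimension. We write $\nabla$ for the Levi-Civita connection, $v^\top$ and $v^\bot$ for the tangential and normal parts of a vector, and $\B(X,Y)=(\nabla_XY)^\bot$. Minimal means $\tr\B=0$.

\section{Preliminaries}

Our exterior products and derivatives carry no numerical factors. Thus, for a $1$-form $\eta$,
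$$
d\eta(X,Y)=X\eta(Y)-Y\eta(X)-\eta([X,Y]),
$$
and for a $2$-form $F$ the values of $\eta\wedge F$ and $dF$ on $(X,Y,W)$ are the cyclic sums of $\eta(X)F(Y,W)$ and $(\nabla_XF)(Y,W)$. In \cite{BHmin} the formula for $d\eta$ has a factor $\frac12$. This changes a coefficient in \eqref{eq:metric} and \eqref{eq:normal} below, but the structures are the same.

A \emph{contact pair} of type $(h,k)$ \cite{BLY,BH} consists of two $1$-forms $\alpha_1,\alpha_2$ on $M$ for which $(d\alpha_1)^{h+1}$ and $(d\alpha_2)^{k+1}$ vanish and $\alpha_1\wedge(d\alpha_1)^h\wedge\alpha_2\wedge(d\alpha_2)^k$ is a volume form. Its \emph{Reeb vector fields} are defined by
\begin{equation}\label{eq:reeb}
\alpha_i(Z_j)=\delta_{ij},\qquad d\alpha_i(Z_j,\cdot)=0\qquad(i,j=1,2).
\end{equation}
They span the \emph{Reeb} or \emph{vertical} distribution $\Ver$. The \emph{horizontal} distribution is $\Hor=\ker\alpha_1\cap\ker\alpha_2$. We set $\alpha=\alpha_1+\alpha_2$.

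An \emph{MCP} \cite{BHmet} is a contact pair with an endomorphism field $\phi$ and a Riemannian metric $g$ satisfying
\begin{align}
\phi^2&=-\mathrm{Id}+\alpha_1\otimes Z_1+\alpha_2\otimes Z_2, & \phi Z_i&=0,\label{eq:phi}\\
2g(X,\phi Y)&=d\alpha(X,Y), & g(X,Z_i)&=\alpha_i(X).\label{eq:metric}
\end{align}
Hence $Z_1,Z_2$ are orthonormal, $\Hor=\Ver^\bot$, $\phi$ is skew-symmetric, and $-\phi^2$ is the orthogonal projection onto $\Hor$. It follows that
$$
J=\phi-\alpha_2\otimes Z_1+\alpha_1\otimes Z_2,\qquad T=\phi+\alpha_2\otimes Z_1-\alpha_1\otimes Z_2
$$
are orthogonal almost complex structures. Exchanging $\alpha_1$ and $\alpha_2$ exchanges $J$ and $T$, so Theorem \ref{th:J} holds for $T$ as well.

The remaining notions are needed only for the Sasakian assertion of Theorem \ref{th:tangent}. The distribution $T\FF_i=\ker\alpha_i\cap\ker d\alpha_i$ is tangent to a foliation $\FF_i$, the \emph{characteristic foliation} of $\alpha_i$, and $TM=T\FF_1\oplus T\FF_2$ \cite{BH}. One calls $\phi$ \emph{decomposable} if it preserves both summands. The MCP is \emph{normal} if $J$ and $T$ are integrable. By \cite{BHnor}, this is equivalent to
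\begin{equation}\label{eq:normal}
[\phi,\phi]+d\alpha_1\otimes Z_1+d\alpha_2\otimes Z_2=0,
\end{equation}
where $[\phi,\phi]$ denotes the Nijenhuis tensor.

\section{Invariant submanifolds}

A submanifold $N$ is \emph{$f$-invariant}, for an endomorphism field $f$, if $f(TN)\subset TN$. The next lemma applies to both $f=\phi$ and $f=J$.

\begin{lemma}\label{lem}
On a Riemannian manifold, let $f$ be a skew-symmetric endomorphism field with $\lVert fY\rVert\leq\lVert Y\rVert$ for all $Y$, and put $F(X,Y)=g(X,fY)$. At a point of an $f$-invariant submanifold, let $\nu$ be a normal vector and $X$ a tangent vector with $f^2X=-X$. Then
$$
g\bigl(\B(X,X)+\B(fX,fX),\nu\bigr)=dF(\nu,X,fX).
$$
\end{lemma}

\begin{proof}
Being skew-symmetric, $f$ also preserves the normal bundle. So for tangent $X,Y$ the normal part of $(\nabla_Xf)Y$ is $\B(X,fY)-f\B(X,Y)$. Since $\B$ is symmetric and the covariant derivatives of $f$ are skew-symmetric,
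\begin{align*}
dF(\nu,X,Y)&=g\bigl((\nabla_Yf)X-(\nabla_Xf)Y,\nu\bigr)-g\bigl((\nabla_\nu f)X,Y\bigr)\\
&=g\bigl(\B(Y,fX)-\B(X,fY),\nu\bigr)-g\bigl((\nabla_\nu f)X,Y\bigr).
\end{align*}
Take $Y=fX$. It remains to see that the last term vanishes. Let $X_t$ be the parallel transport of $X$ along a curve with velocity $\nu$ at $t=0$. Then $\lVert fX_t\rVert^2\leq\lVert X\rVert^2$, with equality at $t=0$. The derivative at this maximum, which is $2g((\nabla_\nu f)X,fX)$, is therefore zero.
\end{proof}

Now let $N$ be a $\phi$-invariant submanifold of an MCP. The projection $-\phi^2$ preserves $TN$, so its image and kernel give an orthogonal splitting
\begin{equation}\label{eq:split}
TN=(TN\cap\Hor)\oplus(TN\cap\Ver)
\end{equation}
into subbundles of locally constant rank. The second rank is $1$ or $2$. Indeed, if it were $0$ on a component of $N$, then $\alpha$, and hence $d\alpha$, would pull back to zero there, whereas $d\alpha(X,\phi X)=-2\lVert X\rVert^2$ for horizontal $X$.

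The following formula was obtained in \cite{BHmin} in the setting of Theorem \ref{th:angle}, for normal pairs with decomposable $\phi$.

\begin{proposition}\label{prop}
Let $N$ be a $\phi$-invariant submanifold of an MCP. If $TN\cap\Ver$ has rank $2$, then $N$ is minimal. If it has rank $1$, with local unit section $\zeta=\cos\theta\,Z_1+\sin\theta\,Z_2$, then
\begin{equation}\label{eq:Hphi}
\tr\B=\zeta(\theta)\,J\zeta.
\end{equation}
\end{proposition}

\begin{proof}
For $f=\phi$ the form $F=\frac12d\alpha$ is closed, so Lemma \ref{lem} gives $\B(\phi X,\phi X)=-\B(X,X)$ on $TN\cap\Hor$. As $\phi$ is an isometry of this bundle, the trace of $\B$ over it is zero.

Let $W$ be a combination of $Z_1,Z_2$ with constant coefficients, and $\eta=g(W,\cdot)$. By \eqref{eq:reeb}, and because $\lVert W\rVert$ is constant,
$$
0=d\eta(W,Y)=g(\nabla_WW,Y)-g(\nabla_YW,W)=g(\nabla_WW,Y)
$$
for all $Y$. Thus $\nabla_WW=0$, which settles the case of rank $2$. In rank $1$, choose $W$ equal to $\zeta$ at a given point. At that point the Leibniz rule gives $\nabla_\zeta\zeta=\zeta(\theta)J\zeta+\nabla_WW=\zeta(\theta)J\zeta$. The vector $J\zeta$ is vertical and orthogonal to $\zeta$, so it is normal by \eqref{eq:split}.
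\end{proof}

\section{Minimal invariant submanifolds}

\subsection{The $\phi$-invariant case}

\begin{theorem}\label{th:tangent}
In an MCP, let $N$ be a $\phi$-invariant submanifold tangent to $Z_1$ and orthogonal to $Z_2$. Then $N$ is minimal. If the MCP is normal, $\phi$ is decomposable and $N$ is connected, then $N$ lies in a leaf $L$ of the characteristic foliation of $\alpha_2$, the leaf $L$ is Sasakian, and $N$ is a Sasakian submanifold of $L$.
\end{theorem}

\begin{proof}
Minimality is \eqref{eq:Hphi} with $\theta=0$.

Assume the further hypotheses. The form $\alpha_2$, and hence $d\alpha_2$, pulls back to zero on $N$. Write $X\in TN$ as $X_1+X_2$ with $X_i\in T\FF_i$. Then $X_1$ is horizontal, since $\alpha_1(X_1)=0$ and $\alpha_2(X_1)=\alpha_2(X)=0$. Both $X_i$ and $\phi X_i$ lie in $\ker d\alpha_i$, so
$$
0=d\alpha_2(X,\phi X)=d\alpha_2(X_1,\phi X_1)=d\alpha(X_1,\phi X_1)=-2\lVert X_1\rVert^2.
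$$
Hence $TN\subset T\FF_2$, and the connected submanifold $N$ lies in a leaf $L$ of $\FF_2$.

Both $N$ and $L$ are $\phi$-invariant and tangent to $Z_1$, and $\alpha_2$ and $d\alpha_2$ pull back to zero on them. On each, \eqref{eq:phi} and \eqref{eq:metric} therefore restrict to the axioms of a contact metric structure $(\alpha_1,Z_1,\phi,g)$, and \eqref{eq:normal} restricts to $[\phi,\phi]+d\alpha_1\otimes Z_1=0$. This is the definition of a Sasakian structure (compare \cite[Propositions 4.2 and 4.3]{BLY}), and the structure of $N$ is the restriction of that of $L$.
\end{proof}

\begin{theorem}\label{th:angle}
In an MCP, let $N$ be a $\phi$-invariant submanifold to which neither Reeb vector field is tangent or orthogonal at any point. Then $N$ is minimal exactly when the tangential part $Z_1^\top$ of $Z_1$ makes a constant angle with $Z_1$ (equivalently, with $Z_2$) along each integral curve of $Z_1^\top$.
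\end{theorem}

\begin{proof}
Here $TN\cap\Ver$ has rank $1$, and by \eqref{eq:split} it contains the nowhere vanishing field $Z_1^\top$. Apply \eqref{eq:Hphi} to $\zeta=Z_1^\top/\lVert Z_1^\top\rVert$. The oriented angles from $Z_1$ and $Z_2$ to $Z_1^\top$ are $\theta$ and $\theta-\pi/2$, and $\tr\B=0$ if and only if $Z_1^\top(\theta)=0$.
\end{proof}

The main theorem of Hadjar and Piu \cite{HP} also extends to all MCPs. The bracket argument at the end of the next proof is theirs.

\begin{corollary}
In an MCP, every $\phi$-invariant submanifold $N$ of dimension at least $2$ is minimal.
\end{corollary}

\begin{proof}
By Proposition \ref{prop} we may assume that $TN\cap\Ver$ has rank $1$, and we must show that $\zeta(\theta)=0$. Since $J\zeta$ is normal, $\sin\theta\,\alpha_1-\cos\theta\,\alpha_2=0$ as a form on $N$. Differentiation gives
$$
d\theta\wedge(\cos\theta\,\alpha_1+\sin\theta\,\alpha_2)+\sin\theta\,d\alpha_1-\cos\theta\,d\alpha_2=0.
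$$
Evaluating on $(X,\zeta)$ and using \eqref{eq:reeb}, we get $d\theta(X)=0$ for all $X\in TN\cap\Hor$. This bundle has a local unit section $X$, because $\dim N\geq2$. Then $d\theta$ annihilates $X$ and $\phi X$, and hence $[X,\phi X]$. This bracket is not horizontal, as $\alpha([X,\phi X])=-d\alpha(X,\phi X)=2$. So $d\theta=0$.
\end{proof}

\subsection{The $J$-invariant case}

\begin{theorem}\label{th:J}
A $J$-invariant submanifold of an MCP is minimal if and only if both Reeb vector fields are tangent to it.
\end{theorem}

\begin{proof}
Put $Z=Z_1+Z_2$ and $U=JZ=Z_2-Z_1$. The dual $1$-forms are $\alpha$ and $\beta=\alpha_2-\alpha_1$. By \eqref{eq:metric}, the fundamental form $\Phi(X,Y)=g(X,JY)$ satisfies $2\Phi=d\alpha-2\alpha_1\wedge\alpha_2=d\alpha+\beta\wedge\alpha$. Therefore
\begin{equation}\label{eq:dPhi}
d\Phi=-\beta\wedge\Phi+\tfrac12\,\alpha\wedge d\beta.
\end{equation}

Let $N$ be $J$-invariant, of dimension $2n$, so that $J$ commutes with the tangential and normal projections. Let $\nu$ be a normal vector with $\alpha(\nu)=0$, and $e$ a unit tangent vector at the same point. We have $\Phi(e,Je)=-1$, and $\Phi(\nu,\cdot)$ vanishes on $TN$. So Lemma \ref{lem} and \eqref{eq:dPhi} give
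$$
g\bigl(\B(e,e)+\B(Je,Je),\nu\bigr)=\beta(\nu)+\tfrac12\,d\beta\bigl(\alpha(e)Je-\alpha(Je)e,\,\nu\bigr).
$$
Sum over $e=e_1,\dots,e_n$, where $e_1,Je_1,\dots,e_n,Je_n$ is any orthonormal basis of the tangent space. The first arguments of $d\beta$ add up to $JZ^\top=U-U^\bot$, and $d\beta(U,\cdot)=0$ by \eqref{eq:reeb}. Hence
\begin{equation}\label{eq:HJ}
g(\tr\B,\nu)=n\,g(U^\bot,\nu)-\tfrac12\,d\beta(U^\bot,\nu)
\qquad\text{for all normal $\nu$ with }\alpha(\nu)=0.
\end{equation}

If $Z_1$ and $Z_2$ are tangent to $N$, then $U^\bot=0$ and \eqref{eq:HJ} applies to every normal vector. So $N$ is minimal.

For the converse, note that $\nu=U^\bot$ is always allowed in \eqref{eq:HJ}, because $\alpha(U^\bot)=g(Z^\bot,JZ^\bot)=0$. As $d\beta$ is skew-symmetric, this choice gives
\begin{equation}\label{eq:square}
g(\tr\B,U)=n\,\lVert U^\bot\rVert^2.
\end{equation}
If $N$ is minimal, then $U$ is tangent to $N$. So is $Z=-JU$, and hence so are $Z_1$ and $Z_2$.
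\end{proof}

\begin{remark}
The expression $d\alpha+\beta\wedge\alpha$ is modelled on the formula for the fundamental form of a Vaisman manifold in terms of its Lee and anti-Lee forms (see \cite{Vaisman,DO}). Here $\beta$ need not be closed, but the resulting extra term in \eqref{eq:HJ} is skew-symmetric and disappears for $\nu=U^\bot$. This is why we need to know nothing about $d\beta$ except $d\beta(U,\cdot)=0$. For integrable $J$ and decomposable $\phi$, identity \eqref{eq:square} agrees, after simplification, with the difference of the two scalar products computed in \cite{BHmin} on the set where $Z_1^\top\neq0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BH} G. Bande and A. Hadjar, \emph{Contact pairs}, Tohoku Math. J. \textbf{57} (2005), 247--260.

\bibitem{BHmet} G. Bande and A. Hadjar, \emph{Contact pair structures and associated metrics}, arXiv:0810.5014.

\bibitem{BHnor} G. Bande and A. Hadjar, \emph{On normal contact pairs}, Internat. J. Math. \textbf{21} (2010), 737--754.

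\bibitem{BHfol} G. Bande and A. Hadjar, \emph{On the characteristic foliations of metric contact pairs}, arXiv:1003.0281.

\bibitem{BHmin} G. Bande and A. Hadjar, \emph{Minimality of invariant submanifolds in metric contact pair geometry}, arXiv:1404.5447.

\bibitem{BK} G. Bande and D. Kotschick, \emph{Contact pairs and locally conformally symplectic structures}, Contemp. Math. \textbf{542} (2011), 85--98.

\bibitem{Blairbook} D. E. Blair, \emph{Riemannian geometry of contact and symplectic manifolds}, 2nd ed., Progress in Mathematics 203, Birkh\"auser, 2010.

\bibitem{BLY} D. E. Blair, G. D. Ludden and K. Yano, \emph{Geometry of complex manifolds similar to the Calabi--Eckmann manifolds}, J. Differential Geom. \textbf{9} (1974), 263--274.

\bibitem{DO} S. Dragomir and L. Ornea, \emph{Locally conformal K\"ahler geometry}, Progress in Mathematics 155, Birkh\"auser, 1998.

\bibitem{Gray} A. Gray, \emph{Minimal varieties and almost Hermitian submanifolds}, Michigan Math. J. \textbf{12} (1965), 273--287.

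\bibitem{GIP} J. Gutowski, S. Ivanov and G. Papadopoulos, \emph{Deformations of generalized calibrations and compact non-K\"ahler manifolds with vanishing first Chern class}, arXiv:math/0205012.

\bibitem{HP} A. Hadjar and P. Piu, \emph{Invariant submanifolds of metric contact pairs}, arXiv:1509.00994.

\bibitem{HL} R. Harvey and H. B. Lawson, Jr., \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982), 47--157.

\bibitem{Kimura} M. Kimura, \emph{Complex submanifolds of certain non-Kaehler manifolds}, Kodai Math. J. \textbf{8} (1985).

\bibitem{MS} F. Morgan and I. M. C. Salavessa, \emph{The isoperimetric problem in higher codimension}, arXiv:1203.3304.

\bibitem{Rummler} H. Rummler, \emph{Quelques notions simples en g\'eom\'etrie riemannienne et leurs applications aux feuilletages compacts}, Comment. Math. Helv. \textbf{54} (1979), 224--239.

\bibitem{Vaisman} I. Vaisman, \emph{Generalized Hopf manifolds}, Geom. Dedicata \textbf{13} (1982), 231--255.

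\end{thebibliography}

\end{document}
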